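\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Prevalent slow oscillation and almost sure\\ Poincar\'e-Bendixson Theorem for negative feedback\\ systems with distributed delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poincar\'e-Bendixson Theorem of Mallet-Paret and Sell allows only one discrete delay in each link of a monotone feedback loop. We prove a Poincar\'e-Bendixson Theorem for almost every solution of negative feedback systems with distributed delays. It covers loops of any length and any gain whose kernels are log-concave and no wider than the dead time of the loop. It also covers scalar equations with an arbitrary decreasing functional, under an explicit bound on gain times spread. As a consequence, the Kaplan-Yorke conjecture on slow oscillation holds for these systems at an unstable equilibrium. The word ``almost'' cannot be removed, since exceptional limit sets can be minimal tori of any dimension. Neither condition on the kernels can be omitted.
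\end{abstract}

\section{Introduction and Main Results}

This article is concerned with the long-time behavior of {\it almost all} solutions of monotone negative feedback systems in which the delay is spread over an interval. ``Almost all'' refers to prevalence in the sense of Hunt, Sauer and Yorke \cite{HSY92} (see Section \ref{sec2}).

For discrete delays the picture is classical. Mallet-Paret and Smith \cite{MS90} proved the Poincar\'e-Bendixson Theorem for monotone cyclic feedback systems, and Mallet-Paret and Sell \cite{MS96b} extended it to systems with one delay in each link. The prototype is $\dot x(t)=-\mu x(t)+f(x(t-1))$ with $f'<0$. Kaplan and Yorke \cite{KY75} conjectured, for $\mu=0$, that an open and dense set of its solutions is eventually slowly oscillating. This was proved for small gain by Walther \cite{W81} and in general by Mallet-Paret and Walther \cite{MW94}; see also Feng \cite{F25b}. These results rest on the fact that the number of sign changes of a solution cannot increase \cite{MS96a}.

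Delays due to maturation, transcription or transport are usually distributed. Erlang kernels can be absorbed into the cyclic structure by adding variables. For a uniform kernel, or for two discrete delays, there is no such reduction, and averaging over the past can create sign changes. Periodic solutions have been constructed for many equations of this kind (see, e.g. \cite{W75,N78,K09,K14}). As for global behavior, R.~A.~Smith \cite{S92} obtained a Poincar\'e-Bendixson Theorem under a frequency inequality, which confines the slope of the nonlinearity to a range determined by a spectral gap (see also Anikushin \cite{A20}). We know of no earlier theorem for a uniform kernel that allows an arbitrary monotone nonlinearity. In fact, as we shall see, no such theorem can hold for all solutions.

The theory of cones of rank $2$ suggests what should be true instead. After the work of S\'anchez \cite{S09} and of Feng, Wang and Wu \cite{FWW17} on pseudo-ordered orbits, a generic Poincar\'e-Bendixson Theorem for smooth flows with an invariant $2$-cone was proved in \cite{FWW21}; see \cite{F25a} for semiflows. Wang, Yao and Zhang \cite{WYZ} showed that for such flows in $\R^n$ it holds almost surely. This theory uses only the slowest level of oscillation. Our aim is to show that this level survives when the delay is distributed, and that it governs almost every solution.

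We consider equations on $X=C([-r,0],\R^n)$ of one of the following two types.

\begin{description}
\item[(H1)] {\it Log-concave kernels and arbitrary gain.} The system is
\begin{equation}\label{E1}
\dot x_i(t)=f_i\Big(x_i(t),\int g_i(x_{i-1}(t-\theta))\,k_i(d\theta)\Big),\qquad 1\le i\le n,\quad x_0=x_n .
\end{equation}
Here $n\ge1$, the functions $f_i,g_i$ are $C^1$, $g_i'>0$, $\partial_2f_1<0$, and $\partial_2f_i>0$ for $i\ge2$. Each $k_i$ is a probability measure with support $[\tau_i,r_i]\subset[0,r]$, which is a point mass or has a log-concave density. The {\it dead time} $\tau=\tau_1+\dots+\tau_n$ is positive, and $r_i-\tau_i\le\tau$ for each $i$.

\item[(H2)] {\it Arbitrary functionals and bounded gain.} We have $n=1$, $0<\tau\le r$, and
\begin{equation}\label{E2}
\dot x(t)=f\big(x(t),\,x(t+\cdot)|_{[-r,-\tau]}\big).
\end{equation}
Here $f:\R\times C([-r,-\tau])\to\R$ is $C^1$, and $\partial_1f$ is bounded on bounded sets. At each point, $\partial_1f\ge-\mu$ and $-\partial_2f$ is a nonzero positive functional of norm at most $L$, where $\mu\ge0$ and
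$$L\int_\tau^r e^{\mu\theta}\,d\theta<1 .$$
\end{description}

\noindent Theorems A, B and C below assume that {\bf (H1)} or {\bf (H2)} holds. For $n=1$, (H1) includes the uniform, triangular and truncated normal kernels on $[\tau,r]$ with $r\le2\tau$. Hypothesis (H2) includes any number of discrete delays.

For $n=1$, we call a function {\it slow} if its zeros are sign changes which are more than $\tau$ apart under (H1), or more than $r$ apart under (H2). For $n\ge2$ the components are required to change sign in turn (Definition \ref{slow}). Let $D$ be the set of $\varphi\in X$ whose solution $x^\varphi$ exists and is bounded on $[-r,\infty)$, and let
\begin{align*}
Q&=\{\varphi\in D:\ x^\varphi(\cdot+s)-x^\varphi\text{ is eventually slow for some }s\},\\
Z&=\{\varphi\in D:\ \dot x^\varphi(t)\to0\text{ as }t\to\infty\}.
\end{align*}
The set $Q$ plays the role of the set of pseudo-ordered points.

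\vspace{2ex}
\noindent{\bf Theorem A (Prevalent Dynamics Theorem).}
{\it There is a two-dimensional subspace $P\subset X$ such that every plane $\varphi+P$ contains at most countably many points of $D\setminus(Q\cup Z)$. The set $D\setminus(Q\cup Z)$ is shy and meagre.}

\vspace{2ex}
\noindent{\bf Theorem B (Almost Sure Poincar\'e-Bendixson Theorem).}
{\it For every $\varphi\in Q\cup Z$, and hence for prevalent and for generic $\varphi\in D$, one of the following holds:

{\rm(a)} $\omega(\varphi)$ is a single nontrivial periodic orbit;

{\rm(b)} $\omega(\varphi)$ contains an equilibrium, and $\frac1T\int_0^T|\dot x^\varphi(t)|\,dt\to0$ as $T\to\infty$.}

\vspace{2ex}
Thus, almost surely, a limit set without equilibria is a closed orbit. No assumption is made on the number or the nondegeneracy of the equilibria. In case (b) our description is statistical, and is weaker than the one given in \cite{MS96b} for discrete delays. In the usual oscillatory regime, however, case (b) does not occur for typical data.

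\vspace{2ex}
\noindent{\bf Theorem C (Prevalent Slow Oscillation).}
{\it Assume also that $D=X$, that $\partial_1f_i\le0$ for all $i$ {\rm(}respectively $\partial_1f\le0${\rm)}, and that there is an equilibrium $x^*$ with a characteristic root of positive real part. Then $Q$ is open, dense and prevalent. For every $\varphi\in Q$, the function $x^\varphi-x^*$ is eventually slow, and $\omega(\varphi)$ is a single nontrivial periodic orbit.}

\vspace{2ex}
This gives the conclusion conjectured by Kaplan and Yorke, together with convergence to a periodic orbit. The last theorem shows that the exceptional set is really present, and that both conditions on the kernels in (H1) are needed. It concerns the equation
\begin{equation}\label{E3}
\dot x(t)=-\mu x(t)-F\Big(\int x(t-\theta)\,k(d\theta)\Big),
\end{equation}
where $\mu>0$ and $F$ is smooth and bounded with $F'>0$. All its solutions are bounded.

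\vspace{2ex}
\noindent{\bf Theorem D.}
{\it {\rm(i)} For every $N\ge2$, some equation \eqref{E3} satisfying {\rm(H1)} has an $\omega$-limit set which is a minimal $N$-torus.

{\rm(ii)} For every $\varepsilon>0$, there is an equation \eqref{E3} with $k$ supported in $[1,1+\varepsilon]$ for which $\omega(\varphi)$ is a minimal torus of dimension at least $2$ for all $\varphi$ in a nonempty open set.

{\rm(iii)} The conclusion of {\rm(ii)} also holds for some log-concave $k$ with support $[\tau,r]$, where $r>2\tau>0$.}

\vspace{2ex}
We do not claim that the numerical constants in (H1) and (H2) are optimal.

The main step is the {\it Front Lemma} of Section \ref{sec3}. A log-concave kernel may multiply sign changes in general, but it does not split a single one. The dead time ensures that a sign change has left the window of a kernel before it can return around the loop. These two facts keep slow solutions slow, whatever the gain. In Section \ref{sec4} we derive Theorems A--C. As in \cite{WYZ}, we count exceptional points on a two-dimensional probe. In place of exponential separation and Lyapunov exponents we slide one solution along another in time, a device taken from \cite{FWW17} (see also \cite{F25b}). Section \ref{sec5} contains applications and the proof of Theorem D.

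\section{Notations and Preliminary Results}\label{sec2}

Subscripts denote components. We write $x[t]\in X$ for the segment $\theta\mapsto x(t+\theta)$, and $\sigma_sx=x(\cdot+s)$. Both \eqref{E1} and \eqref{E2} have the form $\dot x(t)=\mathcal F(x[t])$, where $\mathcal F$ is $C^1$ and bounded on bounded sets. We refer to \cite{HV93} for the basic theory. An {\it entire} solution is one defined on $\R$. By the equation, if solutions converge locally uniformly on $[T,\infty)$, then they converge in $C^2$ on compact subsets of $(T+2r,\infty)$.

For a bounded solution $x$, let $\Omega(x)$ be the set of locally uniform limits of sequences $\sigma_{t_m}x$ with $t_m\to\infty$. It is a nonempty, compact, connected and shift-invariant subset of $C(\R,\R^n)$, and consists of entire solutions. We have $\omega(\varphi)=\{p[0]:p\in\Omega(x^\varphi)\}$, and $\varphi\in Z$ if and only if $\Omega(x^\varphi)$ consists of constants. For two bounded solutions, $\Omega(x,y)$ is the set of limits of pairs $(\sigma_{t_m}x,\sigma_{t_m}y)$. It projects onto $\Omega(x)$.

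A Borel set $W\subset X$ is {\it shy} if some compactly supported Borel probability measure vanishes on all translates of $W$. A set is {\it prevalent in} $D$ if its complement in $D$ lies in a shy set. Nonempty open sets are not shy \cite{HSY92}.

For a function $y=(y_1,\dots,y_n)$ we define $y_j$ for all $j\in\Z$ by
$$y_{j+n}=-y_j,$$
while $k_j,\tau_j,r_j$ are extended $n$-periodically. This convention absorbs the negative sign of the loop. Under (H1), the mean value formula shows that the difference of two solutions satisfies, for all $j\in\Z$,
\begin{equation}\label{L1}
\dot y_j=-c_j(t)y_j+a_j(t)z_j(t),\qquad z_j(t)=\int b_j(t-\theta)\,y_{j-1}(t-\theta)\,k_j(d\theta).
\end{equation}
The coefficients are continuous in $t$ and $n$-periodic in $j$, and $a_j,b_j>0$. We call $[t-r_j,t-\tau_j]$ the {\it window} of $z_j(t)$. Note that
\begin{equation}\label{sign}
\text{the derivative of }\ y_j(t)\exp\textstyle\int^tc_j\ \text{ has the sign of }z_j(t).
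\end{equation}
Under (H2) the corresponding equation is
\begin{equation}\label{L2}
\dot y(t)=-c(t)y(t)-\int y(t-\theta)\,\eta_t(d\theta),
\end{equation}
with continuous coefficients, where $c\le\mu$ and $\eta_t$ is a nonzero positive measure on $[\tau,r]$ of mass at most $L$.

A {\it linear solution on $[A,\infty)$} is a continuous function on $[A-r,\infty)$ which satisfies some equation \eqref{L1} (respectively \eqref{L2}) for $t\ge A$. Linear solutions on $\R$ are defined in the same way. The derivative of an entire solution is a linear solution on $\R$.

Put $\ell_j=\tau_j$ under (H1), and $\ell_j=r$ under (H2).

\begin{defn}\label{slow}
A {\it front} is a sequence $(t_j)_{j\in\Z}$ in $[-\infty,\infty]$ such that $t_j\ge t_{j-1}+\ell_j$ for all $j$, and $t_j\to\pm\infty$ as $j\to\pm\infty$. It is {\it strict} if $t_j>t_{j-1}+\ell_j$ whenever $t_j$ is finite. A continuous function $y$ is

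(i) {\it weakly slow} on an open interval $I$ if, for some front, $y_j\ge0$ on $I\cap(t_j,t_{j+n})$ for all $j$;

(ii) {\it slow} on $I$ if, for some strict front, $y_j>0$ on $I\cap(t_j,t_{j+n})$ for all $j$;

(iii) {\it eventually slow} if it is slow on some interval $(T,\infty)$.
\end{defn}

If $y$ is slow on $I$, the zeros of $y_j$ in $I$ are exactly the points $t_{j+ln}\in I$, $l\in\Z$. The terms of the front outside $I$ may be replaced by $\pm\infty$. Nonzero multiples of a slow function are slow. Under (H1), every front satisfies $t_{j-1-n}\le t_{j-1}-\tau$. Since $r_j-\tau_j\le\tau$, it follows that
\begin{equation}\label{window}
t\ge t_{j-1}+\tau_j\quad\Longrightarrow\quad t-r_j\ge t_{j-1-n}.
\end{equation}

The {\it probe} is the two-dimensional space $P\subset X$ of the functions
$$\psi_j(\theta)=\alpha\sin\Big(\frac{\pi\theta}{2nr}+\beta-\frac{\pi j}{n}\Big),\qquad\alpha\ge0,\ \beta\in\R .$$
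For $\alpha>0$ this formula defines a slow function on $\R$, whose front has spacing $2r$. So at most one term of the front lies in $[-r,0]$. Moreover, $\psi_j$ increases on $[t_j,t_j+r]$.

\begin{rmk}\label{box}
System \eqref{E1} may be defined only for $x$ in a product $B$ of open intervals. Then $X$ is to be replaced by its open subset $C([-r,0],B)$, and ``bounded'' means ``with values in a compact subset of $B$''. The proofs are unchanged.
\end{rmk}

\section{The Front Lemma}\label{sec3}

\begin{lem}[\textbf{Front Lemma}]\label{front}
{\rm(i)} Let $y$ be a linear solution on $[A,\infty)$. Suppose that $y$ is slow on $(A-r,A+2r)$, or that $y[A]\in P\setminus\{0\}$. Then $y$ is slow on $(A-r,\infty)$, and the zeros of its components in $(A,\infty)$ are simple.

{\rm(ii)} Let $y$ be a linear solution on $\R$ which is weakly slow on $\R$. Then either $y\equiv0$, or $y$ is slow on $\R$ and all zeros of its components are simple.
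\end{lem}

\begin{rmk}
Part (i) takes the place of monotonicity with respect to a $2$-solid cone, and part (ii) that of strong monotonicity. The sign of $z_j$ depends on $b_j$ as well as on $y$. For this reason we work with trajectories, and not with a fixed cone in $X$.
\end{rmk}

We need one tool for each hypothesis. The first is the classical single crossing property of log-concave kernels (see \cite{K68}). We include the proof because strictness matters.

\begin{lem}\label{cross}
Let $k$ be a point mass or a log-concave probability density, with support $[\tau_0,r_0]$, and write $z(t)=\int h(t-\theta)k(d\theta)$. Let $t<t'$ and $\zeta\in[-\infty,\infty)$. Suppose that $h$ is continuous on $[t-r_0,t'-\tau_0]$, with $h(s)\le0$ for $s\le\zeta$ and $h(s)\ge0$ for $s\ge\zeta$. If $z(t)>0$, then $z(t')\ge0$. If in addition $h(s)>0$ for $s>\zeta$, then $z(t')>0$.
\end{lem}

\begin{proof}
Since $z(t)>0$, we have $\zeta<t-\tau_0$. If $t'-r_0\ge\zeta$, both claims are clear. Otherwise $\tau_0<t-\zeta<t'-\zeta<r_0$, so $k$ has a density $\kappa$, and $\rho=\kappa(t'-\zeta)/\kappa(t-\zeta)$ is positive. By log-concavity, $\kappa(t'-s)-\rho\kappa(t-s)$ is nonnegative for $s\ge\zeta$ and nonpositive for $s\le\zeta$. Multiplying by $h(s)$ and integrating gives $z(t')\ge\rho z(t)>0$.
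\end{proof}

\begin{lem}\label{gain}
Assume {\rm(H2)}. Let $y$ be a linear solution on $[A,\infty)$, and let $b>A$ and $a<b\le a+r$. Suppose that $y\le0$ on $[\max(a,A)-r,a]$ and $y\ge0$ on $[a,b]$. If $a<A$, suppose also that $y$ is nondecreasing on $[a,A]$. If $y(b)=0$, then $y\equiv0$ on $[a,b]$.
\end{lem}

\begin{proof}
Let $Y(t)=e^{\mu(t-a)}y(t)$ and $M=\max_{[a,b]}Y$. Then $y\le M$ on $[a,b]$. For $t\in[\max(a,A),b]$, equation \eqref{L2} gives $\dot Y(t)\ge0$ if $t\le a+\tau$, and $\dot Y(t)\ge-LMe^{\mu(t-a)}$ otherwise. If $a<A$, then $Y$ is nondecreasing on $[a,A]$. Integrating from a maximum point of $Y$ to $b$, we get
$$0=Y(b)\ge M\Big(1-L\int_\tau^re^{\mu\theta}d\theta\Big).$$
Hence $M=0$.
\end{proof}

\noindent{\it Proof of Lemma \ref{front}{\rm(i)}.}
Let $(A-r,B)$ be the largest interval of this form on which $y$ is slow. We first check that $B>A$ when $y[A]\in P\setminus\{0\}$. This is clear if no component vanishes at $A$. Otherwise $t_j=A$ for one term of the front of the probe function. Then $y_{j-1}>0$ on $[A-r,A)$, and also at $A$ if $n\ge2$. So the right derivative of $y_j$ at $A$ is positive, and again $B>A$.

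Let $(t_j)$ be a strict front for $y$ on $(A-r,B)$, with all terms outside this interval infinite. Any two finite terms $t_{j-1},t_j\ge B-r$ satisfy $t_j>A$. Indeed, either $B\ge A+2r$, or at most one term lies in $(A-r,A]$. If $B<\infty$, let $m$ be the largest index with $t_m<B$. Then $y_j>0$ just before $B$ for $m-n<j\le m$.

\smallskip
{\it The case {\rm(H1)}.} We begin with the following observation. Let $A<b\le B$ be finite, and suppose that
\begin{equation}\label{simple}
\begin{gathered}
y_j<0\text{ just before }b,\qquad y_j(b)=0,\qquad b>t_{j-1}+\tau_j,\\
y_{j-1}>0\ \text{ on }(\max(t_{j-1},A-r),\,b-\tau_j].
\end{gathered}
\end{equation}
Then $z_j(b)>0$. Indeed, by \eqref{sign} there are $t<b$ arbitrarily close to $b$ with $z_j(t)>0$. By \eqref{window}, Lemma \ref{cross} applies to $h=b_jy_{j-1}$ with $\zeta=t_{j-1}$ and $t'=b$.

Condition \eqref{simple} holds at each $b=t_j\in(A,B)$, because $t_j-\tau_j<t_{j-1+n}$. Hence $z_j(t_j)>0$, and these zeros are simple.

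Suppose that $B<\infty$. We claim that
\begin{equation}\label{stay}
y_j(B)>0\qquad\text{if }m-n<j\le m\text{ and }B\le t_{j-1+n}+\tau_j .
\end{equation}
By \eqref{sign} it suffices to show that $z_j\ge0$ just before $B$. If $t_{j-1}<B-r_j$, then $y_{j-1}\ge0$ on the windows in question. Otherwise $t_{j-1}$ and $t_j$ are finite and at least $B-r$, so $t_j>A$ and $z_j(t_j)>0$. Then \eqref{window} and Lemma \ref{cross} give $z_j\ge0$ on $[t_j,B]$. This proves \eqref{stay}.

Now $t_{j-1+n}=\infty$ for $j>m-n+1$. So the only component that can vanish at $B$ is $y_{m+1}=-y_{m-n+1}$, and it can do so only if $B>t_m+\tau_{m+1}$. In that case \eqref{simple} holds with $j=m+1$ and $b=B$, since $y_m(B)>0$ if $n\ge2$, and $\tau_{m+1}>0$ if $n=1$. Thus $\dot y_{m+1}(B)>0$, and we may put $t_{m+1}=B$. In either case $y$ is slow beyond $B$, a contradiction.

\smallskip
{\it The case {\rm(H2)}.} At each $t_j\in(A,B)$ we have $y_{j-1}>0$ on $[t_j-r,t_j)$, so $\dot y_j(t_j)>0$ by \eqref{L2}. Suppose that $B<\infty$. By maximality, $y(B)=0$. If $B\le t_m+r$, then Lemma \ref{gain} applies to $y_m$ with $a=t_m$ and $b=B$; note that $t_m<A$ can occur only for probe data, for which $y_m$ increases on $[t_m,A]$. It gives $y\equiv0$ on $[t_m,B]$, which is false. So $B>t_m+r$, and then $\dot y_{m+1}(B)>0$. Again $y$ is slow beyond $B$, a contradiction.
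\hfill$\square$

\vspace{2ex}
\noindent{\it Proof of Lemma \ref{front}{\rm(ii)}.}
Let $(t_j)$ be a front for $y$, and put $I_j=(t_j,t_{j+n})$. Note that $y_j(t_j)=0$ when $t_j$ is finite. Suppose that $y_j(u)>0$ for some $u\in I_j$, and that $y_j$ has a first zero $v$ after $u$. Clearly $v\le t_{j+n}$. We shall prove that
\begin{equation}\label{next}
v>t_{j+n-1}+\ell_j\qquad\text{and}\qquad\dot y_j(v)<0 .
\end{equation}

\smallskip
{\it The case {\rm(H1)}.} Put $s_j=t_{j-1}+\tau_j$, so that $s_j\le t_j\le s_{j+n}$. For $s_j\le t\le s_{j+n}$, the window of $z_j(t)$ lies in $[t_{j-1-n},t_{j-1+n}]$ by \eqref{window}. Hence Lemma \ref{cross} gives
\begin{equation}\label{once}
s_j\le t<t'\le s_{j+n},\quad z_j(t)>0\quad\Longrightarrow\quad z_j(t')\ge0 .
\end{equation}
By \eqref{sign}, $z_j(t^*)<0$ for some $t^*\in(u,v)$. If $t_j$ is finite, then $z_j>0$ somewhere in $(t_j,u)$, and \eqref{once} shows that $t^*>s_{j+n}$. If $t_j=-\infty$, then $z_j(t)\ge0$ for all $t\le s_{j+n}$, and the same holds. This proves the first inequality in \eqref{next}.

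By \eqref{once} for the index $j+n$, we have $z_j\le0$ on $[t^*,t_{j+n})$. So $y_j$ vanishes on $[v,t_{j+n})$. As $j$ and $u$ were arbitrary, we have shown the following for every $i$: if the set $\{t\in I_i:y_i(t)>0\}$ is nonempty, it is an interval, whose right end is infinite or exceeds $s_{i+n}$.

Take $i=j+n-1$. Since $z_{j+n}(t^*)>0$, the set just described is nonempty; call it $(\zeta,v')$. If $n=1$, then $i=j$ and $v'=v>v-\tau_j$. If $n\ge2$, then $v'=\infty$ or $v'>s_{i+n}\ge t_{j+n}\ge v$. In both cases, on $[t^*-r_j,v-\tau_j]$ the function $y_i$ is nonpositive to the left of $\zeta$ and positive to the right of $\zeta$. Lemma \ref{cross} gives $z_{j+n}(v)>0$, that is, $\dot y_j(v)<0$.

\smallskip
{\it The case {\rm(H2)}.} We have $v>t_j+r$; for finite $t_j$ this follows from Lemma \ref{gain} with $a=t_j$. On $[v,t_{j+1})$ we then have $\dot y_j\le-cy_j$, so $y_j$ vanishes there. Hence $\{t\in I_j:y_j(t)>0\}$ is an interval $(\zeta,v)$. If $\zeta$ is finite, then $y_j\le0$ on $[\zeta-r,\zeta]$, and Lemma \ref{gain} gives $v>\zeta+r$. So in any case $y_j>0$ on $[v-r,v)$, and $\dot y_j(v)<0$.

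\smallskip
This proves \eqref{next}. It implies that $v=t_{j+n}$ and that $y_{j+n}>0$ just after $v$, so the argument can be repeated. Thus, after any time at which a component $y_j$ is nonzero, its zeros are exactly the terms $t_{j+ln}$. They are simple, and the front is strict at each of them.

Call a component {\it alive} if it is nonzero at arbitrarily large negative times. If no component is alive, then $y\equiv0$ by forward uniqueness. If all are alive, the last paragraph proves the assertion. It remains to note that, under (H1), $y_j$ is alive whenever $y_{j-1}$ is. Indeed, $y_{j-1}$ then has no zero on intervals of length greater than $\tau\ge r_j-\tau_j$ lying arbitrarily far to the left. So $z_j$, and hence $y_j$, cannot vanish identically near $-\infty$.
\hfill$\square$

\section{Proof of the main Theorems}\label{sec4}

The Front Lemma says that slowness is both an open and a closed condition, in the following sense.

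\begin{prop}\label{oc}
{\rm(i)} Let $y^m$ and $y$ be linear solutions on $[T,\infty)$, with $y^m\to y$ in $C^1$ on compact subintervals. If $y$ is eventually slow, there is $T'$ such that, for all large $m$, $y^m$ is slow with simple zeros on $(T',\infty)$.

{\rm(ii)} Let each $y^m$ be zero or slow on $(T_m,\infty)$, where $T_m\to-\infty$. If $y^m$ converges locally uniformly to a linear solution $y$ on $\R$, then $y$ is zero or slow on $\R$.
\end{prop}

\begin{proof}
(i) By Lemma \ref{front}(i), $y$ is slow with simple zeros on some $(T_0,\infty)$, $T_0\ge T$. Choose $[A-r,B]\subset(T_0,\infty)$ with $B\ge A+2r$, at whose ends no component of $y$ vanishes. Simple zeros and strict inequalities persist, so $y^m$ is slow on $(A-r,B)$ for large $m$. Now apply Lemma \ref{front}(i), and take $T'=A$.

(ii) Choose fronts $(t^m_j)$ for $y^m$. After shifting indices by multiples of $2n$, we may assume that $t^m_0\le0\le t^m_{2n}$. Along a subsequence every $t_j^m$ converges in $[-\infty,\infty]$. The limits form a front for which $y$ is weakly slow. Apply Lemma \ref{front}(ii).
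\end{proof}

For two solutions we write $x\approx y$ if $x-y$ is eventually slow. For entire solutions we write $p\sim q$ if $p-q$ is zero or slow on $\R$. Both relations are symmetric and invariant under a common shift. By Proposition \ref{oc}, $\approx$ is open and $\sim$ is closed under locally uniform convergence. Put
$$\Pi x(t)=(x_1(t),\dot x_1(t))\in\R^2 .$$
Since zeros are simple,
\begin{equation}\label{planar}
p\sim q,\quad p\ne q\quad\Longrightarrow\quad\Pi p(t)\ne\Pi q(t)\ \text{ for all }t .
\end{equation}

\begin{lem}\label{slide}
For bounded solutions $x,y$, let $S(x,y)=\{s\in\R:\sigma_sx\approx y\}$. This set is open, and the following hold for every $(p,q)\in\Omega(x,y)$:

{\rm(i)} if $\sigma_sp\approx q$, then $s\in S(x,y)$;

{\rm(ii)} if $s$ lies in the closure of $S(x,y)$, then $\sigma_sp\sim q$;

{\rm(iii)} if $s\in\partial S(x,y)$, then $\sigma_sp=q$.
\end{lem}

\begin{proof}
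Openness and (i) follow from Proposition \ref{oc}(i), and (ii) from Proposition \ref{oc}(ii). In (iii), $\sigma_sp\ne q$ would give $\sigma_sp\approx q$ by (ii). Then $s\in S(x,y)$ by (i), which is impossible for a boundary point of an open set.
\end{proof}

\noindent{\it Proof of Theorem A.}
Let $N=D\setminus(Q\cup Z)$, and identify initial data with their solutions. For $x\in N$ the set $\Omega(x)$ has a nonconstant element, and
\begin{equation}\label{unord}
p,q\in\Omega(x),\quad p\sim q\quad\Longrightarrow\quad p=q .
\end{equation}
Indeed, $p\approx q$ would give $\sigma_tx\approx\sigma_{t'}x$ for some $t,t'$, that is, $x\in Q$.

Let $x\ne y$ belong to $N\cap(\varphi+P)$. By the Front Lemma, $0\in S(x,y)$. We claim that $S(x,y)=\R$. If not, there is $s^*\in\partial S(x,y)$. Take $(p,q)\in\Omega(x,y)$ with $p$ nonconstant. By Lemma \ref{slide}, $q=\sigma_{s^*}p\in\Omega(x)$, and $\sigma_sp\sim q$ for all $s$ near $0$. By \eqref{unord}, $\sigma_sp=q$ for all these $s$. So $p$ is constant, a contradiction.

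Suppose that $N\cap(\varphi+P)$ is uncountable. The nonempty compact subsets of $C(\R,\R^n)$ form a separable space in the Hausdorff metric. Hence there are $x$ and $y^m\ne x$ in $N\cap(\varphi+P)$ with $\Omega(y^m)\to\Omega(x)$. Fix a nonconstant $p\in\Omega(x)$, and choose $q^m$ with $(p,q^m)\in\Omega(x,y^m)$. By the claim, $\sigma_sp\sim q^m$ for all $s$. A subsequence of $q^m$ converges to some $q\in\Omega(x)$, and $\sigma_sp\sim q$ for all $s$. By \eqref{unord}, $p$ is constant. This contradiction proves countability.

By continuous dependence, $D$ is an $F_\sigma$ set, $Z$ is a Borel set, and $Q$ is relatively open in $D$. So $N$ is a Borel set. Normalized Lebesgue measure on a disc in $P$ vanishes on all translates of $N$, so $N$ is shy. Finally, write $X=P\oplus Y$ with $Y$ closed. By the Kuratowski-Ulam theorem \cite{Ke95}, a Borel subset of $P\times Y$ whose sections parallel to $P$ are meagre is itself meagre.
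\hfill$\square$

\vspace{2ex}
Theorem B is the analogue of \cite[Theorem C]{FWW17} for our relation $\approx$, and we prove it directly. We use the usual consequence of the Jordan curve theorem (see, e.g. \cite[Chapter VII]{H64}):

\smallskip
\noindent{\bf(J)} {\it Let a $C^1$ plane curve meet a segment only in transversal crossings, all in the same direction. If the curve is injective, its successive crossing points are strictly monotone along the segment. If it is a simple closed curve, there is at most one crossing point.}

\vspace{2ex}
\noindent{\it Proof of Theorem B.}
If $\varphi\in Z$, then (b) holds. Let $\varphi\in Q\setminus Z$, $x=x^\varphi$, $K=\Omega(x)$ and $S=S(x,x)$. The set $G=\{s:\sigma_sp=p\text{ for all }p\in K\}$ is a proper closed subgroup of $\R$, so it is discrete.

\smallskip
{\it Step 1: $\R\setminus G\subset S$.} The set $S$ is nonempty, open and symmetric, and $\partial S\subset G$ by Lemma \ref{slide}(iii). So $S$ contains a component of $\R\setminus G$. If $G=\{0\}$, symmetry gives the other component. In general, for $s\in S\setminus G$ some $p\in K$ satisfies $\sigma_sp\approx p$, and hence $s+G\subset S$ by Lemma \ref{slide}(i). This gives all components when $G\ne\{0\}$.

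By Lemma \ref{slide}(ii), it follows that
\begin{equation}\label{self}
\sigma_sp\sim p\qquad\text{for all }p\in K,\ s\in\R .
\end{equation}
Apply Proposition \ref{oc}(ii) to the difference quotients. We find that $\dot p$ is slow on $\R$, with simple zeros, for every nonconstant $p\in K$. Thus $\Pi p$ is a regular $C^1$ curve. It crosses the horizontal axis transversally, downwards at the maxima of $p_1$ and upwards at the minima. By \eqref{planar} and \eqref{self}, it is a simple closed curve if $p$ is periodic, and is injective otherwise.

\smallskip
{\it Step 2: a nonconstant $p\in K$ with $p\in\Omega(p)$ is periodic.} The function $p_1$ is nonconstant and recurrent, so it has a local maximum, say at $t=0$. Let $H$ be the closure of $\{\sigma_sp:s\in\R\}$. Every $\tilde p\in H$ satisfies $\tilde p\sim p$, so $\Pi\tilde p(0)=\Pi p(0)$ only for $\tilde p=p$. By compactness of $H$, the curve $\Pi p$ crosses a short horizontal segment around $\Pi p(0)$ only downwards. By recurrence, later crossing points come arbitrarily close to $\Pi p(0)$. By (J), the curve is not injective. So $p$ is periodic.

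\smallskip
{\it Step 3: if $K$ contains a nonconstant periodic solution $q$, then $K$ equals $O(q)=\{\sigma_sq:s\in\R\}$.} Suppose not. Let $\tilde q\in K$ be any nonconstant periodic solution. Some shift of $\tilde q$ is $\approx\tilde q$ and is a limit of shifts of $x$. So $S(x,\tilde q)\ne\emptyset$. A boundary point of this set would give $K=O(\tilde q)=O(q)$ by Lemma \ref{slide}(iii). Hence $S(x,\tilde q)=\R$. By Lemma \ref{slide}(ii),
\begin{equation}\label{all}
p\sim\sigma_s\tilde q\qquad\text{for all }p\in K,\ s\in\R .
\end{equation}
Also $x\approx\sigma_s\tilde q$ for all $s$. By Proposition \ref{oc}(i) and compactness of $O(\tilde q)$,
\begin{equation}\label{barrier}
\Pi x(t)\notin\Pi\tilde q(\R)\qquad\text{for all large }t .
\end{equation}

Let $q_1$ have a maximum $M$ at $t=0$. By \eqref{all} and \eqref{planar}, $q$ is the only $p\in K$ with $\Pi p(0)=(M,0)$. Hence there is a short closed horizontal segment $\Sigma$ centered at $(M,0)$ which is crossed only downwards by the curves $\Pi p$, $p\in K$, and by $\Pi x$ at large times. By (J), the closed curve of a periodic element of $K$ meets $\Sigma$ at most once. If it does, it separates the two parts of $\Sigma$.

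Assume first that $G\ne\{0\}$. Then all elements of $K$ are periodic. Since $K$ is connected and invariant, there are $q^m\in K\setminus O(q)$ with $q^m\to q$. Their curves meet $\Sigma$ at points $(M_m,0)$ with $M\ne M_m\to M$. Choose large $m,m'$ with $M_m$ strictly between $M$ and $M_{m'}$. Then $\Pi q^m(\R)$ separates $(M,0)$ from $(M_{m'},0)$. Both are accumulation points of $\Pi x(t)$ as $t\to\infty$. This contradicts \eqref{barrier} for $\tilde q=q^m$.

Assume now that $G=\{0\}$. Let $T_1<T_2<\cdots$ be the successive large times at which $\Pi x$ meets $\Sigma$, and put $\delta_l=x_1(T_l)-M$. By \eqref{barrier}, the $\delta_l$ are nonzero and of one sign. Since $q\in K$, we have $\liminf|\delta_l|=0$. Moreover, $\sigma_{T_l}x\to q$ along any subsequence on which $\delta_l\to0$.

Let $\varpi$ be the period of $q$. There are $\varepsilon>0$ and $l_0$ such that, if $l\ge l_0$ and $|\delta_l|\le\varepsilon$, then $T_{l-1}$ and $T_{l+1}$ lie in $[T_l-2\varpi,T_l+2\varpi]$, and $\Pi x$ is injective on this interval. To see the injectivity, note that on this interval $\Pi x$ is $C^1$-close to a regular periodic curve. This excludes self-intersections with time difference less than some $s_0>0$. Those with time difference in $[s_0,4\varpi]$ are excluded at large times by Proposition \ref{oc}(i), because $[s_0,4\varpi]$ is a compact subset of $S$.

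By (J), the triple $\delta_{l-1},\delta_l,\delta_{l+1}$ is strictly monotone for every such $l$. Since $\liminf|\delta_l|=0$, some $l>l_0$ satisfies $|\delta_l|\le\varepsilon$ and $|\delta_l|<|\delta_{l-1}|$. By induction, $|\delta_l|$ decreases from then on, so it tends to $0$. Hence $\sigma_{T_l}x\to q$, while $T_{l+1}-T_l\le2\varpi$. Thus $K=O(q)$, a contradiction.

\smallskip
{\it Step 4.} If (a) fails, then by Steps 2 and 3 every recurrent element of $K$ is constant. By the Poincar\'e recurrence theorem, every shift-invariant probability measure on $K$ is carried by the constants. All limit points of the time averages along $\sigma_tx$ are such measures. Integrating the continuous function $p\mapsto|\mathcal F(p[0])|$ gives (b).
\hfill$\square$

\vspace{2ex}
For Theorem C we must keep the solutions in $Q$ away from $x^*$. Its hypotheses give $c_j\ge0$ in \eqref{L1} and $c\ge0$ in \eqref{L2}.

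\begin{lem}\label{repel}
Under the hypotheses of Theorem C, $x^*$ is the only equilibrium. There is $\delta>0$ such that no two solutions $x\approx y$ both stay within distance $\delta$ of $x^*$ for all large $t$.
\end{lem}

\begin{proof}
For a constant solution of \eqref{L1}, $y_{j-1}>0$ implies $y_j>0$. As $y_{j+n}=-y_j$, it must be zero. The same is clear for \eqref{L2}. So the equilibrium is unique.

Let $e^{\lambda t}\xi$, with $\xi\ne0$ and $\re\lambda>0$, solve the linearization at $x^*$. Under (H1),
$$(\lambda+c_j)\,\xi_j=a_jb_j\,\xi_{j-1}\int e^{-\lambda\theta}k_j(d\theta).$$
If one $\xi_j$ vanished, all would vanish. If $\lambda$ were real, all ratios $\xi_j/\xi_{j-1}$ would be positive. Hence $\xi_1\ne0$ and $\lambda\notin\R$. This is also clear under (H2). Write $X=E\oplus E'$, where $E$ is the finite-dimensional real spectral subspace of the roots with positive real part, and $E'$ is its invariant complement. Then
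$$\Lambda u=\big(u_1(0),\,(D\mathcal F(x^*)u)_1\big)$$
maps $E$ onto $\R^2$. Let $U$ be the time-one map of the linearization. For some $1<\alpha<\beta$ and an equivalent norm, $\|Uu\|\ge\beta\|u\|$ on $E$ and $\|Uu\|\le\alpha\|u\|$ on $E'$.

Suppose that $x\approx y$ both stay within $\delta$ of $x^*$ on $[T-r,\infty)$. Then $d=x-y$ solves a linear equation $\dot d(t)=\mathcal L(t)d[t]$ of the form \eqref{L1} or \eqref{L2}. As $\delta\to0$, we have $\mathcal L(t)\to D\mathcal F(x^*)$ in norm, uniformly for $t\ge T$. Hence the time-one maps of this equation tend to $U$, and the maps $\Lambda_tu=(u_1(0),(\mathcal L(t)u)_1)$ tend to $\Lambda$.

Fix a small $\gamma>0$. For small $\delta$, the time-one maps preserve the cone $\|u_{E'}\|\le\gamma\|u_E\|$, and multiply $\|u_E\|$ by at least $\alpha$ in it. So the image of $E$ from time $T$ to time $T+l$, $l\in\mathbb N$, is a graph over $E$ of slope at most $\gamma$. If $\gamma$ and $\delta$ are small enough, $\Lambda_{T+l}$ maps this graph onto $\R^2$, with a right inverse bounded independently of $l$. Since $\Pi d$ is bounded, there are solutions $v^l$ of the linear equation with
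$$\Pi(d+v^l)(T+l)=0,\qquad\|v^l[T]\|\le C\alpha^{-l}.$$
Then $d+v^l\to d$ in $C^1$ on compact subsets of $[T,\infty)$, while the first component of $d+v^l$ has a double zero at $T+l$. This contradicts Proposition \ref{oc}(i).
\end{proof}

\noindent{\it Proof of Theorem C.}
The solutions in $Z$ converge to $x^*$. By Lemmas \ref{front} and \ref{repel}, each plane $\varphi+P$ contains at most one of them. By Theorem A, the complement of the open set $Q$ meets each such plane in a countable set. So $Q$ is dense and prevalent.

Let $x=x^\varphi$ with $\varphi\in Q$, and suppose that $x^*\in\Omega(x)$. By Lemma \ref{repel}, applied to $x$ and a shift of $x$, we have $|x(t)-x^*|>\delta$ at arbitrarily large times. Consider maximal intervals on which $|x-x^*|<\delta$, with lengths tending to infinity. Shifting $x$ to their left ends, we obtain $p\in\Omega(x)$ with $|p(0)-x^*|=\delta$ and $|p-x^*|\le\delta$ on $[0,\infty)$. This $p$ is nonconstant, so $\sigma_sp\approx p$ for some $s$ by \eqref{self}. This contradicts Lemma \ref{repel}. Hence, by the proof of Theorem B, $\Omega(x)=O(q)$ for a nonconstant periodic $q$, and $\dot q$ is slow.

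By Lemma \ref{slide}(i), it remains to show that $y=q-x^*$ is slow. The crossings of the simple closed curve $\Pi q$ with the horizontal axis alternate in direction along the axis. The leftmost is a minimum of $q_1$, so the next is a maximum. The extrema which precede and follow this maximum in time are smaller minima, so both give the leftmost crossing. Thus $\dot q_1$ has exactly two zeros per minimal period. The same holds for every $\dot q_j$, since the components change sign in turn. Let $(u_j)$ be the front of $\dot q$. Then $y_j$ increases from its global minimum at $u_j$ to its global maximum at $u_{j+n}$.

Under (H2), $y$ takes both signs, for otherwise \eqref{L2} would make it monotone. So each period consists of one interval of each sign. The period exceeds $2r$, so one of these intervals is longer than $r$. By Lemma \ref{gain}, so is the other.

Under (H1), suppose that $y_{j-1}\ge0$ on $\R$. Just before $u_j$ we have $c_jy_j=a_jz_j-\dot y_j>0$, so $y_j\ge0$ on $\R$. After $n$ steps we get $y_{j-1}\equiv0$, which is false. So each $y_j$ has a unique zero $t_j\in(u_j,u_{j+n})$, with $z_j(t_j)>0$, and $y_j>0$ on $(t_j,t_{j+n})$.

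Suppose that $t_j\le t_{j-1}+\tau_j$. Take $t$ slightly less than $u_j$, so that $t>u_{j-1}+\tau_j$, $y_j(t)<0$ and $\dot y_j(t)<0$. Then $z_j(t)<0$. By \eqref{window} for the front $(u_j)$, the interval $[t-r_j,t_j-\tau_j]$ lies in $[u_{j-1-n},t_{j-1}]$. There $-y_{j-1}$ is nonpositive before $t_{j-1-n}$ and nonnegative after it. Lemma \ref{cross} gives $z_j(t_j)\le0$, a contradiction. Hence $(t_j)$ is a strict front, and $y$ is slow.
\hfill$\square$

\section{Applications and Counterexamples}\label{sec5}

Consider the Goodwin oscillator with a distributed transcriptional delay,
\begin{equation}\label{good}
\dot x_1(t)=-\mu_1x_1(t)+\int H(x_n(t-\theta))\,k(d\theta),\qquad\dot x_i=-\mu_ix_i+x_{i-1}\quad(2\le i\le n).
\end{equation}
Here $\mu_i>0$, and $H$ is positive, bounded and $C^1$ on $(0,\infty)$ with $H'<0$. For $n=1$, the choices $H(x)=a/(1+x^m)$ and $H(x)=ae^{-x}$ give the Mackey-Glass and Lasota-Wa\.zewska models of blood cell production with decreasing feedback. There is one positive equilibrium $x^*$. With $\gamma=-H'(x_n^*)$ and $\hat k(\lambda)=\int e^{-\lambda\theta}k(d\theta)$, its characteristic equation is $\prod_i(\lambda+\mu_i)+\gamma\hat k(\lambda)=0$.

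\begin{cor}\label{goodwin}
Let $k$ be log-concave with support $[\tau,r]$, where $0<\tau\le r\le2\tau$. If $x^*$ has a characteristic root with positive real part, then an open, dense and prevalent set of positive solutions of \eqref{good} converge to periodic orbits which oscillate slowly about $x^*$. When $k$ is symmetric about $c=(\tau+r)/2$, this is the case if
$$\gamma\int\cos\big(\omega_0(\theta-c)\big)\,k(d\theta)>\prod_i\sqrt{\mu_i^2+\omega_0^2},\qquad\text{where}\quad c\,\omega_0+\sum_i\arctan\frac{\omega_0}{\mu_i}=\pi .$$
\end{cor}

\begin{proof}
System \eqref{good} satisfies (H1) on $(0,\infty)^n$, with $g_1=-H$. Positive solutions are bounded because $H$ is bounded, and are then bounded away from zero. So Theorem C and Remark \ref{box} apply.

Let $W(\lambda)=\hat k(\lambda)/\prod_i(\lambda+\mu_i)$, with $k$ symmetric. At an imaginary root of $\gamma W=-1$ we have $\re(W'/W)=\frac{d}{d\omega}\arg W(i\omega)<0$. So the root is simple, and moves to the right as $\gamma$ increases. The displayed inequality says that $\gamma$ exceeds the value at which $i\omega_0$ is a root.
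\end{proof}

No upper bound on the steepness of $H$ is needed. An example with two delays is
$$\dot x(t)=-\tanh x(t-1)-\tanh x(t-r),\qquad1\le r<3/2 .$$
It satisfies (H2) with $\mu=0$ and $L=2$. Its solutions are bounded, since $|\dot x|\le2$ and $|x|$ decreases once $x$ has kept its sign for time $r$. The crossing argument above applies with $\omega_0=\pi/(r+1)$, because $2\cos(\omega_0(r-1)/2)>\pi/2\ge\omega_0$. So almost every solution converges to a slowly oscillating periodic orbit.

\vspace{1ex}
We turn to Theorem D. In \eqref{E3} we take $F(u)=au$ for $|u|\le1$. Small solutions then solve a linear equation, with characteristic function $\lambda+\mu+a\hat k(\lambda)$.

\begin{lem}\label{tori}
Let $\mu>0$, let $\kappa$ be smooth and positive on $[\tau,r]$ with $\tau<r$, and put $\Delta(\lambda)=\lambda+\mu+\hat\kappa(\lambda)$. Suppose that $\Delta$ has no zero with $\re\lambda>0$, and at least two distinct zeros on the positive imaginary axis. Then there are polynomials $h$, arbitrarily small in $C^2([\tau,r])$, such that equation \eqref{E3} with $ak=(\kappa+h)\,d\theta$ has a nonempty open set of initial data whose $\omega$-limit sets are minimal tori of dimension at least $2$.
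\end{lem}

\begin{proof}
Note that $\Delta(0)>0$. List the zeros on the positive imaginary axis as $i\omega_1,\dots,i\omega_N$, with multiplicity. For $\omega'\in\R^N$ near $\omega$, let $\Phi(\omega',h)\in\mathbb C^N$ consist of the divided differences of $\Delta+\hat h$ at the nodes $i\omega_1',\dots,i\omega_l'$, for $l=1,\dots,N$. This map is continuous in $\omega'$ and affine in $h$, and $\Phi(\omega,0)=0$.

The functions $\theta^m\cos\nu\theta$, $\theta^m\sin\nu\theta$ ($m\ge0$, $\nu>0$) are linearly independent. Hence $\Phi(\omega,\cdot)$ maps some $2N$-dimensional space of real polynomials bijectively onto $\mathbb C^N$. So $\Phi(\omega',h)=0$ has a solution $h$ in this space, which tends to $0$ as $\omega'\to\omega$. Choose $\omega'$ with rationally independent entries. By Rouch\'e's theorem, the zeros of $\Delta+\hat h$ with $\re\lambda\ge0$ are exactly the simple zeros $\pm i\omega_l'$.

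The solution semigroup of the linear equation is therefore bounded, and its small solutions solve \eqref{E3}. If all $N$ spectral components of such a solution are nonzero, its $\omega$-limit set is a minimal $N$-torus.
\end{proof}

\noindent{\it Proof of Theorem D.}
(i) Take $\mu=1$ and rationally independent $\omega_1,\dots,\omega_N>0$ with $\sum_l2\pi/\omega_l<1$. Let $k$ be the convolution of the point mass at $1$ with the $N$ probability densities proportional to $e^{\nu_l\theta}$ on $[0,w_l]$. It is log-concave, as convolution preserves log-concavity \cite{K68}. We have
$$\hat k(\lambda)=C\,e^{-\lambda}\prod_{l=1}^N\frac{1-e^{(\nu_l-\lambda)w_l}}{\lambda-\nu_l},$$
where $C>0$ depends smoothly on the parameters. At $\nu_l=0$, $w_l=2\pi/\omega_l$, the $l$-th factor, and no other, vanishes at $i\omega_l$. Its differential there is a nonzero multiple of $w_l\,d\nu_l-i\omega_l\,dw_l$. So $(\nu_l,w_l)_l\mapsto(\hat k(i\omega_l))_l$ is a local diffeomorphism onto a neighborhood of $0$ in $\mathbb C^N$.

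For large $a$ we can therefore solve $\hat k(i\omega_l)=-(1+i\omega_l)/a$ for all $l$, with $\sum_lw_l<1$. Then (H1) holds, and $N^{-1}\sum_l\cos\omega_lt$ solves \eqref{E3}. Its orbit is dense in an $N$-torus.

\smallskip
(ii) Take an odd integer $m\ge3$ with $2/m<\varepsilon$, and put $c=1+1/m$. Let $k$ have a smooth positive density on $[1,1+2/m]$ which is symmetric about $c$ and has almost all its mass near the two ends. Then $\hat k(i\omega)=e^{-ic\omega}R(\omega)$, where $R$ is real and is close to $\cos(\omega/m)$ on a prescribed bounded interval. For $l\ge1$ define $\omega_l(\mu)$ and $\beta_l(\mu)$ by
$$c\,\omega_l+\arctan\frac{\omega_l}{\mu}=l\pi,\qquad\beta_l=\frac{(-1)^{l+1}R(\omega_l)}{|\mu+i\omega_l|}.$$
A number $i\omega$ with $\omega>0$ is a characteristic root if and only if $\omega=\omega_l$ and $a\beta_l=1$ for some $l$. We have $|\beta_l|\le c/((l-\frac12)\pi)$, and $R(\omega_1)\ge\cos(\pi/4)$ because $\omega_1<\pi/c$.

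As $\mu\to0$, we have $\omega_1\to\pi/(2c)$, so $\beta_1>\sup_{l\ge2}\beta_l$ for small $\mu$. As $\mu\to\infty$, we have $\mu\beta_l\to(-1)^{l+1}R(l\pi/c)$. This limit is close to $\cos(\pi/(m+1))$ for $l=1$, and close to $1$ for $l=m+1$. So $\beta_{m+1}>\beta_1$ for large $\mu$. By continuity, there is $\mu$ with $\beta_1=\max_{l\ge2}\beta_l>0$.

Take $a=1/\beta_1$. Then there are at least two roots on the positive imaginary axis. For smaller gains no root is imaginary, so no root has positive real part. Lemma \ref{tori} applies.

\smallskip
(iii) Consider the zeros of $\lambda+a\int_0^1e^{-\lambda\theta}d\theta$, that is, the nonzero solutions of
\begin{equation}\label{wide}
e^{-\lambda}=1+\lambda^2/a .
\end{equation}
None of them has $\re\lambda>0$ and $\im\lambda\in\pi\Z$: take imaginary parts, or compare the two sides if $\lambda$ is real. For each integer $m\ge1$ there is a root tending to $2\pi im$ as $a\to\infty$, and $a\re\lambda\to4\pi^2m^2$ for this root. Call a root {\it dominant} if its real part is maximal. Dominant roots thus have positive real part for all $a\ge a_0$, say.

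We claim that $|\im\lambda|\to\infty$ for dominant roots as $a\to\infty$. Suppose that $\im\lambda$ stays bounded along a sequence. If $\re\lambda\to\infty$, then $\lambda^2/a\to-1$ by \eqref{wide}, although $\arg\lambda\to0$. So a subsequence converges to some $2\pi im$, and $a\re\lambda\to4\pi^2m^2$. The root near $2\pi i(|m|+1)$ then has a larger real part, which proves the claim.

Hence there are an integer $l$ and $a_1>a_0$ such that the dominant roots have $|\im\lambda|<l\pi$ at $a_0$, and $|\im\lambda|>l\pi$ at $a_1$. Replace the uniform kernel by $\kappa_0(\theta)=e^{-\tau\theta^2}$ on $[\tau,1]$, with $\tau>0$ small. By Rouch\'e's theorem and compactness these properties persist, and for all $a\in[a_0,a_1]$ the dominant roots have positive real part and $|\im\lambda|\notin\{0,l\pi\}$. Since $[a_0,a_1]$ is connected, for some $a$ there are dominant roots both with $0<\im\lambda<l\pi$ and with $\im\lambda>l\pi$.

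Let $\mu>0$ be their real part. Replacing $\lambda$ by $\lambda+\mu$, we see that $\kappa(\theta)=a\kappa_0(\theta)e^{-\mu\theta}$ satisfies the hypotheses of Lemma \ref{tori}. As $(\log\kappa)''=-2\tau<0$, the perturbed kernel is still log-concave.
\hfill$\square$

\end{document}
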